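\documentclass[11pt,leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\pref}[1]{(\ref{#1})}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{\Large \bf Limiting surfaces for the Dolbeault operator\\ and the zeros of twistor spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alexandrov proved that a compact Hermitian spin surface on which the first eigenvalue of the Dolbeault operator attains the lower bound given by a positive conformal scalar curvature is a ruled surface or a Hopf surface, and he listed the ruled ones. We give a simpler proof. For even first Betti number, both the ruling and the list are obtained from the zero divisor of a twistor spinor, without the Enriques--Kodaira classification and without normalized vector bundles. For odd first Betti number, a known curvature computation replaces the use of enlargeability. We also rederive the criterion for primary Hopf surfaces and correct a sign in it.
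\end{abstract}

\section{Introduction}

Friedrich's inequality \cite{F1} bounds the eigenvalues of the Dirac operator of a compact spin manifold from below in terms of the scalar curvature $s$. Kirchberg \cite{K} improved it for K\"ahler manifolds, obtaining $\lambda^2 \ge \frac12 \min s$ in complex dimension 2. When $s>0$, equality can hold only on the product of $\mathbb{C}P^1$ with $\mathbb{C}P^1$ or with an elliptic curve \cite{F2}.

By Hitchin \cite{Hit}, a spin structure on a Hermitian surface $(M,h,I)$ amounts to a holomorphic line bundle $S$ whose square is the canonical bundle $K$. The Dolbeault operator $\Box=\sqrt2(\overline\partial_S+\overline\partial_S^*)$, acting on $S$-valued $(0,\bullet)$-forms, is the Dirac operator when $h$ is K\"ahler. Alexandrov, Grantcharov and Ivanov extended Kirchberg's estimate to $\Box$.

\begin{theo}[{\cite[Theorem 1.3]{AGI}}]\label{thAGI}
If the conformal scalar curvature $k$ of a compact Hermitian spin surface $(M,h,I,S)$ is positive, then all eigenvalues of $\Box$ satisfy $\lambda^2\ge\frac12\min k$. The bound is attained iff $k$ is constant and the twistor equation
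\begin{equation}\label{tw}
(\nabla^{-3})^{1,0}\phi=0,\qquad \phi\in\Gamma(S),
\end{equation}
has a non-zero solution. If it is attained, $h$ is locally conformally K\"ahler.
\end{theo}

Here $\nabla^t$, $t\in\mathbb{R}$, are Gauduchon's canonical connections \cite{G2}. A surface with $k>0$ on which the bound is attained is called {\it limiting}. Starting from Theorem~\ref{thAGI}, Alexandrov \cite{A} showed that every limiting surface is ruled or Hopf, and classified the ruled ones together with their metrics and spin structures. His proof goes through the list of minimal surfaces of Kodaira dimension $-\infty$ and removes the Inoue surfaces by the Gromov--Lawson theorem on enlargeable manifolds. It then examines the normalized rank 2 bundles over a curve, using and extending the structure theorems of \cite[V.2]{Har}.

We prove the same results from the same starting point. If $b_1(M)$ is even, a twistor spinor gives an effective divisor $D$ with $S=\cO(-D)$, and the invertibility of $\Box$ says that $\cO(-D)$ has no cohomology. In section 3 these two facts produce a ruling for which $D$ is a section plus some fibres. The adjunction formula for this section then gives the whole list (Theorem~\ref{thruled}). No classification theorem for surfaces or for vector bundles enters. The Albanese fibration and the Riemann--Roch pencil used there are standard tools (cf.\ \cite{Bea}). The nearest related work concerns Poisson surfaces, since $2D$ is anticanonical. Bartocci and Macr\`\i\ \cite{BM} classify them by means of Enriques' theorem and normalized bundles. Pym \cite[\S 2.4]{P} describes ruled Poisson surfaces as compactified cotangent bundles twisted by a divisor on the base, and our extension \pref{ext} is of this kind.

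Section 4 treats odd $b_1(M)$ and completes the proof that limiting surfaces are ruled or Hopf (Theorem~\ref{thdich}). Here, like \cite{A}, we do rely on the classification of class VII surfaces with $b_2=0$. But $b_2=0$ comes from the Riemann--Roch computation which also serves the even case, and the Inoue surfaces are excluded by writing down a volume form. The latter observation is due to Teleman \cite[\S 4.1]{T2} and was applied to scalar curvature by Yang \cite[Proposition 5.1]{Ya}. Finally we obtain the criterion of \cite{A} for primary Hopf surfaces directly on the universal cover (Theorem~\ref{thhopf}). It comes out with the opposite sign in one exponent, for a reason explained at the end. Numbers of statements and formulas refer to the arXiv versions when these are cited.

\section{Preliminaries}

Throughout, $(M,h,I,S)$ is a compact connected Hermitian spin surface with K\"ahler form $\Omega=h(I\cdot,\cdot)$. Its Lee form $\theta$ and conformal scalar curvature $k$ are given by
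$$d\Omega=\theta\wedge\Omega,\qquad k=s-\frac32|\theta|^2-3d^*\theta .$$
For the metric $e^fh$ they are $\theta+df$ and $e^{-f}k$. The metric is K\"ahler when $\theta=0$ and locally conformally K\"ahler when $d\theta=0$.

On $S$ we have $\nabla^t_X=\nabla^1_X+\frac{t-1}{4}\,i\,\theta(IX)$, where $\nabla^1$ is the Chern connection \cite[(13)]{AGI}. So \pref{tw} reads $(\nabla^1)^{1,0}\phi+\theta^{1,0}\otimes\phi=0$. The map $\phi\mapsto\psi=\langle\cdot,\phi\rangle$ is an antilinear $\nabla^1$-parallel isomorphism of $S$ onto $S^*$, and it transforms this equation into
\begin{equation}\label{hol}
\overline\partial\psi+\theta^{0,1}\otimes\psi=0,\qquad\psi\in\Gamma(S^*).
\end{equation}
Wherever $\theta=df$, equation \pref{hol} says that $e^f\psi$ is holomorphic.

Put $q=\dim H^1(M,\cO)$ and $p_g=\dim H^0(M,K)$. We recall the basic facts about 1-forms on a compact complex surface \cite[IV.2]{BPV}. Holomorphic 1-forms are closed. If $b_1$ is odd, then $b_1=2q-1$. If $b_1$ is even, then $b_1=2q$ and each class in $H^1(M,\mathbb{R})$ contains a form $\eta+\overline\eta$ with $\eta$ holomorphic.

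\begin{lem}\label{lemRR}
If $k>0$, then $H^j(M,S)=0$ for all $j$. If in addition $p_g=0$, then
$$K\cdot K=8(1-q),\qquad b_2=2+2(b_1-2q).$$
\end{lem}

\noindent {\it Proof:}
By Hodge theory $\bigoplus_jH^j(M,S)\cong\ker\Box$, which is zero by Theorem~\ref{thAGI}. Riemann--Roch now gives $0=\chi(S)=\chi(\cO)-\frac18K\cdot K$. Hence Noether's formula $12\chi(\cO)=K\cdot K+2-2b_1+b_2$ becomes $4\chi(\cO)=2-2b_1+b_2$. For $p_g=0$ we have $\chi(\cO)=1-q$. \hfill $\blacksquare$

\vspace{3mm}
The next reduction is also made in \cite{A}. It rests on a theorem of Vaisman \cite{V}, whose short proof we include.

\begin{lem}\label{lemK}
Let $b_1$ be even. Then $(M,h,I,S)$ is limiting iff $H^0(M,S^*)\ne0$ and $h=cs_0h_0$, where $c>0$ is a constant and $h_0$ is a K\"ahler metric with scalar curvature $s_0>0$.
\end{lem}

\noindent {\it Proof:}
On a limiting surface $\theta$ is closed, so $\theta=\eta+\overline\eta+df$ with $\eta$ holomorphic. The K\"ahler form $\Omega_0$ of $h_0=e^{-f}h$ satisfies $d\Omega_0=(\eta+\overline\eta)\wedge\Omega_0$. Thus
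$$\int_M i\eta\wedge\overline\eta\wedge\Omega_0=-\int_M d(i\eta\wedge\Omega_0)=0,$$
so $\eta=0$ and $h_0$ is K\"ahler.

Now let $h=e^fh_0$ with any K\"ahler metric $h_0$. Then $k=e^{-f}s_0$ is a positive constant $1/c$ iff $e^f=cs_0$, and $\psi\mapsto e^f\psi$ identifies the solutions of \pref{hol} with $H^0(M,S^*)$. Both implications follow from Theorem~\ref{thAGI}. \hfill $\blacksquare$

\section{Ruled surfaces}

\noindent {\bf Definition} By a {\it ruled surface} we mean the bundle $\pi:P(E)\longrightarrow C$ of lines in a holomorphic rank 2 vector bundle $E$ over a compact Riemann surface $C$. We write $g$ for the genus of $C$ and $H_E\subset\pi^*E$ for the tautological line bundle.

\vspace{3mm}
Let $(M,h,I,S)$ be limiting, with $b_1$ even. Lemma~\ref{lemK} provides a K\"ahler class $[\Omega_0]$ and a non-zero holomorphic section of $S^*$. If $D$ is the divisor of this section, then
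$$S=\cO(-D),\qquad K=\cO(-2D).$$
Since $H^0(M,S)=0$, we have $D\ne0$. Therefore $p_g=0$, and by Lemma~\ref{lemRR}
$$b_2=2,\qquad D\cdot D=2(1-q).$$
For a divisor or line bundle $A$ on $M$ put $\deg A=A\cdot[\Omega_0]$. This is positive on non-zero effective divisors. The sign $\equiv$ denotes equality in $H^2(M,\mathbb{R})$.

\begin{prop}\label{propfib}
There is a holomorphic submersion $\pi$ of $M$ onto a compact Riemann surface $C$ whose fibres $F$ are projective lines with $D\cdot F=1$.
\end{prop}

\noindent {\it Proof:}
We first find a holomorphic map $\pi$ onto a smooth curve $C$ with connected fibres and $D\cdot F>0$.

Let $q>0$. As $p_g=0$, any two holomorphic 1-forms have zero wedge product, so the image of the Albanese map is a curve. Stein factorization gives $\pi:M\longrightarrow C$, and $C$ has positive genus because it maps non-trivially to a torus. Both maps
$$0\ne H^1(C,\cO_C)\longrightarrow H^1(M,\cO_M)\longrightarrow H^1(D,\cO_D)$$
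are injective: the first since $\pi_*\cO_M=\cO_C$, the second since $H^1(M,\cO(-D))=0$ by Lemma~\ref{lemRR}. If $D\cdot F$ were zero, $\pi(D)$ would be finite and would lie in a disjoint union of discs $U$. The composition would then factor through $H^1(U,\cO_U)=0$. Hence $D\cdot F>0$.

Let $q=0$. As $p_g=0$, every integral class comes from a line bundle, and $b_2^+=2p_g+1=1$. The intersection form is thus unimodular of signature $(1,1)$, and it is even because $M$ is spin. So it has a basis $A,B$ with $A\cdot A=B\cdot B=0$ and $A\cdot B=1$. Since $D\cdot D=2$, we can choose the sign of the basis so that $D\equiv A+B$. The numbers $a=\deg A$ and $b=\deg B$ are positive, for $2ab=[\Omega_0]^2>0$ and $a+b=\deg D>0$. Riemann--Roch gives $\chi(A)=2$, and $H^2(M,A)=H^0(M,K\otimes A^*)^*=0$ since $\deg(K\otimes A^*)<0$. So $|A|$ contains a pencil. After removal of the fixed components, its members $G\equiv xA+yB$ satisfy
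$$2xy=G\cdot G\ge0,\qquad 0<xa+yb\le a .$$
Thus one of the integers $x,y$ is zero and the other is positive, i.e., $G\cdot G=0$ and $D\cdot G>0$. The pencil therefore has no base points, and Stein factorization of the resulting map $M\longrightarrow\mathbb{C}P^1$ gives $\pi$.

In both cases the adjunction formula for a smooth fibre reads $2g(F)-2=-2D\cdot F<0$. Hence $g(F)=0$ and $D\cdot F=1$. In particular, $D$ and $F$ form a basis of $H^2(M,\mathbb{R})$. An irreducible component $\Gamma$ of an arbitrary fibre has $\Gamma\cdot F=0$, so $\Gamma\equiv(D\cdot\Gamma)F$. Since $0<\deg\Gamma\le\deg F$, the integer $D\cdot\Gamma$ is 1 and $\Gamma$ is the whole fibre. Thus every fibre is reduced and irreducible of arithmetic genus 0, i.e., a smooth rational curve. \hfill $\blacksquare$

\vspace{3mm}
As $D\cdot F=1$ and the fibres are reduced and irreducible, we have
$$D=\Sigma+\pi^*Z,$$
where $\Sigma$ is a section of $\pi$ and $Z\ge0$ is a divisor on $C$. Put $N=\cO_C(Z)$ and identify $\Sigma$ with $C$. By adjunction $K_C=(K\otimes\cO(\Sigma))|_\Sigma=\cO(-\Sigma)|_\Sigma\otimes N^{-2}$, that is,
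$$\cO(-\Sigma)|_\Sigma=N^2\otimes K_C .$$

The bundle $\cO(\Sigma)$ restricts to $\cO(1)$ on each fibre. Hence $E=(\pi_*\cO(\Sigma))^*$ is a vector bundle of rank 2, and fibrewise evaluation of sections identifies $M$ with $P(E)$ and $\cO(-\Sigma)$ with $H_E$. We apply $\pi_*$ to $0\to\cO\to\cO(\Sigma)\to\cO(\Sigma)|_\Sigma\to0$, use $R^1\pi_*\cO=0$, and dualize. The result is
\begin{equation}\label{ext}
0\longrightarrow N^2\otimes K_C\longrightarrow E\longrightarrow\cO_C\longrightarrow0,\qquad S=H_E\otimes\pi^*N^* .
\end{equation}

Conversely, let $N$ be any line bundle with a non-zero holomorphic section on a curve $C$, and let $E$ and $S$ be as in \pref{ext}. The canonical bundle of $P(E)$ is $H_E^2\otimes\pi^*(\Lambda^2E^*\otimes K_C)=S^2$, so $S$ is a spin structure. The composition $H_E\to\pi^*E\to\cO$, multiplied by the section of $N$, is a non-zero holomorphic section of $S^*$.

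It remains to list the extensions \pref{ext}. They are parametrized by
$$H^1(C,N^2\otimes K_C)=H^0(C,\cO_C(-2Z))^* .$$
If $Z\ne0$, this space is zero and the sequence splits. If $Z=0$, it is a line, so $E$ is either $K_C\oplus\cO_C$ or the unique non-split extension. When $Z=0$ and $g=0$, these two bundles are $\cO(-2)\oplus\cO$ and, by the Euler sequence, $\cO(-1)\oplus\cO(-1)$. They give nothing new: with $L=\cO(2)$ and $L=\cO(1)$ respectively, $E'=E\otimes L$ is isomorphic to $(L^2\otimes K_C)\oplus\cO_C$, while $P(E')=P(E)$ and $S=H_{E'}\otimes\pi^*L^*$.

In view of Lemma~\ref{lemK} we have proved Alexandrov's classification.

\begin{theo}[{\cite[Theorem 3.1]{A}}]\label{thruled}
Let $(M,h,I,S)$ be a compact Hermitian spin surface with $b_1$ even. It is limiting iff $h=cs_0h_0$ for a constant $c>0$ and a K\"ahler metric $h_0$ of scalar curvature $s_0>0$, and $M$ is a ruled surface $P(E)$ over a curve $C$ of genus $g$, with one of the following:

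1) $g>0$, $E$ is the non-split extension $0\to K_C\to E\to\cO_C\to0$, and $S=H_E$;

2) $g>0$, $E=K_C\oplus\cO_C$, and $S=H_E$;

3) $g\ge0$, $E=(N^2\otimes K_C)\oplus\cO_C$, and $S=H_E\otimes\pi^*N^*$, for a line bundle $N$ on $C$ of positive degree with $H^0(C,N)\ne0$.
\end{theo}

The bundle in 1) is indecomposable, as stated in \cite{A}. Indeed, suppose that $E=L_1\oplus L_2$. Neither $L_j$ maps isomorphically onto $\cO_C$. Nor does $L_j$ map to zero, for it would then be the kernel and the other summand would split the sequence. So both have negative degree, although $E$ has degree $2g-2\ge0$.

All entries of the list occur, since by Yau \cite{Y} each $P(E)$ has K\"ahler metrics with $s_0>0$.

\section{Hopf surfaces}

\noindent {\bf Definition \cite{Kod}} A compact complex surface covered by $\mathbb{C}^2\setminus0$ is a {\it Hopf surface}. It is {\it primary} if the covering group is infinite cyclic.

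\vspace{3mm}
We use the following theorem of Kodaira, Inoue and Bogomolov \cite{Kod,I,Bog} (see \cite{LYZ,T1} for complete proofs of Bogomolov's part): {\it a compact complex surface with $b_1=1$, $b_2=0$ and vanishing plurigenera is a Hopf surface or an Inoue surface}.

By its construction \cite{I}, an Inoue surface is a quotient of $\{{\rm Im}\,w>0\}\times\mathbb{C}$ by a group of maps
$$(w,z)\mapsto(aw+b,\;cz+c'w+c''),\qquad a>0,\quad b\in\mathbb{R}.$$
Either $a|c|^2=1$ throughout the group (type $S_M$), or $c=\pm1$ throughout (types $S^{(\pm)}$). So the real Jacobian $|ac|^2$ is $a^n$, with $n=1$ or $n=2$ respectively, and $({\rm Im}\,w)^{-n}$ times the Euclidean volume form descends to the surface.

\begin{prop}\label{propodd}
A compact Hermitian spin surface with $k>0$ and $b_1$ odd is a Hopf surface.
\end{prop}

\noindent {\it Proof:}
After a conformal change we may assume that $d^*\theta=0$, i.e., $\partial\overline\partial\Omega=0$ \cite{G0}. A volume form with density $v$ in holomorphic coordinates has Ricci form $\rho=-i\partial\overline\partial\log v$. By Stokes' theorem $\delta=\int_M\rho\wedge\Omega$ is independent of the volume form. For that of $h$, Gauduchon's comparison of the Chern and Riemannian scalar curvatures \cite{G1} gives
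$$2\delta=\int_M\Big(s+\frac12|\theta|^2\Big)\,{\rm vol}_h=\int_M\big(k+2|\theta|^2\big)\,{\rm vol}_h>0 .$$

A non-zero holomorphic section of $K^m$, $m>0$, with divisor $Y$ would give $m\delta=-2\pi\int_Y\Omega\le0$ by the Poincar\'e--Lelong formula. So the plurigenera vanish (this is Gauduchon's argument). Since $b_1=2q-1$, Lemma~\ref{lemRR} yields $b_2=0$. Then $8(1-q)=K\cdot K=0$, so $b_1=1$, and $M$ is a Hopf or an Inoue surface.

On an Inoue surface the density $v=({\rm Im}\,w)^{-n}$ has
$$\rho=-\frac{n}{4({\rm Im}\,w)^2}\,i\,dw\wedge d\overline w ,$$
which would give $\delta<0$. \hfill $\blacksquare$

\vspace{3mm}
Theorem~\ref{thruled} and Proposition~\ref{propodd} together give

\begin{theo}[\cite{A}]\label{thdich}
A limiting surface is a ruled surface if $b_1$ is even and a Hopf surface if $b_1$ is odd.
\end{theo}

\noindent {\bf Remark:} Proposition 2.3 of \cite{A} asserts this alternative also for non-limiting spin surfaces with $k>0$. For odd $b_1$ this is Proposition~\ref{propodd}. For even $b_1$ the plurigenera vanish by the same argument, and the even intersection form excludes $(-1)$-curves and $\mathbb{C}P^2$. The surface is then ruled by the Enriques--Kodaira classification, as in \cite{A}. This extension is not needed for any of our theorems.

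\vspace{3mm}
We turn to the primary Hopf surfaces. By \cite{Kod} they are the quotients of $\mathbb{C}^2\setminus0$ by a map
$$\gamma(z_1,z_2)=(\alpha_1z_1+\tau z_2^m,\;\alpha_2z_2),$$
where $0<|\alpha_1|\le|\alpha_2|<1$, $m\ge1$ and $\tau(\alpha_1-\alpha_2^m)=0$. Let $h$ be a locally conformally K\"ahler metric on such a surface. On $\mathbb{C}^2\setminus0$ we have $\theta=df$, and the class of $\theta$ is described by the constant
$$\mu=f\circ\gamma-f .$$

As $\mathbb{C}^2\setminus0$ is simply connected, the pull-back of $S^*$ has a holomorphic frame $\varepsilon$ with $\varepsilon^2=\partial_{z_1}\wedge\partial_{z_2}$. Then $\gamma^*\varepsilon=\beta^{-1}\varepsilon$ with $\beta^2=\alpha_1\alpha_2$. Conversely, each of the two roots $\beta$ defines a spin structure. The solutions of \pref{hol} are the $\gamma$-invariant sections $e^{-f}u\varepsilon$ with $u$ holomorphic, and invariance means
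\begin{equation}\label{eig}
u\circ\gamma=e^\mu\beta\,u .
\end{equation}

By Hartogs' theorem $u$ is entire. If $u\ne0$, choose a monomial $z_1^{n_1}z_2^{n_2}$ occurring in its Taylor series with $n_2$ least. Comparing its coefficients in \pref{eig} gives $e^\mu\beta=\alpha_1^{n_1}\alpha_2^{n_2}$. Conversely, if this equality holds, then \pref{eig} is solved by $z_1^{n_1}z_2^{n_2}$ when $\tau=0$ and by $z_2^{mn_1+n_2}$ when $\tau\ne0$. Squaring the equality removes the choice of $\beta$, and Theorem~\ref{thAGI} yields

\begin{theo}\label{thhopf}
A locally conformally K\"ahler metric with constant $k>0$ on a primary Hopf surface is limiting for some spin structure iff
$$\alpha_1^{2n_1-1}\alpha_2^{2n_2-1}=e^{2\mu}$$
for some integers $n_1,n_2\ge0$.
\end{theo}

If $k>0$ is not constant, the theorem applies to the metric $kh$, which has the same $\mu$.

Theorem 4.1 of \cite{A} has $e^{-2\mu}$ on the right, with the same meaning of $\mu$. The difference goes back to Lemma 2.1 there, according to which a twistor spinor is multiplied by $e^f$ when $h$ is replaced by $e^fh$. This is correct for sections of $\Lambda^{0,2}M\otimes S$. But the identification of that bundle with $S^*$ depends on the metric and is itself multiplied by $e^{-2f}$. For sections of $S^*$ the factor is therefore $e^{-f}$, in agreement with \pref{hol}. The sign has no effect on Theorems~\ref{thruled} and~\ref{thdich}. Nor does it affect the examples of \cite{A} with $n_1,n_2\le1$, since $n_j\mapsto1-n_j$ exchanges the two conditions.

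In general the two conditions differ. Take $\tau=0$, $|\alpha_1|=|\alpha_2|=r$ and $\Omega=|z|^{-1}\,i\partial\overline\partial|z|$. Then
$$f=-\log|z|,\qquad e^\mu=r^{-1},\qquad k=4,\qquad|\theta|^2=2 .$$
By Theorem~\ref{thhopf} this metric is limiting for some spin structure iff $\alpha_1\alpha_2=r^2$. In that case one can also see directly that the bound is attained. For $\beta=r$ the spinor $\phi=|z|^{-1}\varepsilon^{-1}$ descends to $M$ and satisfies $\overline\partial\phi=\theta^{0,1}\otimes\phi$, so $|\Box\phi|^2=|\theta|^2|\phi|^2=\frac k2|\phi|^2$. On the other hand, for $\alpha_1=r$ and $\alpha_2=re^{2\pi i/3}$ the metric is not limiting, although $\alpha_1^{-1}\alpha_2^3=e^{-2\mu}$.

\end{document}
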